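# Exact linear response of one-dimensional Fermi systems from the two-point function alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porta, Scola and Singh proved that linear response is asymptotically exact for weakly interacting gapless fermions on a chain, driven by a slowly varying potential. Their proof is a renormalization group analysis of the density correlations of all orders. We derive the theorem from the previously known two-point function, using positivity of the energy, gauge invariance and the Lieb–Robinson bound. The allowed interaction strength no longer depends on the driving.

## 1. Statement

Consider fermions on $\mathbb Z/L\mathbb Z$ with finitely many internal states $\sigma$ and Hamiltonian
$$\mathcal H=\sum a^*_{x\sigma}\,\mathsf h_{\sigma\sigma'}(x-y)\,a_{y\sigma'}+\lambda\sum \mathsf w(x-y)\big(n_{x\sigma}-\tfrac12\big)\big(n_{y\sigma'}-\tfrac12\big).\tag{1}$$
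Here $\mathsf h$ and $\mathsf w$ have finite range, and $\mathsf h$ includes the chemical potential. Let $j_{0,x}=n_x$ be the density and $j_{1,x}=j_x$ the current, so that $i[\mathcal H,n_x]=j_{x-1}-j_x$.

**Assumption A.** The bands of $\mathsf h$ meet the Fermi level at $N_f$ distinct points $k_\omega$, as simple eigenvalues with slopes $v_\omega\ne0$. The relation $k_{\omega_1}-k_{\omega_2}=k_{\omega_3}-k_{\omega_4}$ mod $2\pi$ holds only if $\omega_1=\omega_2,\ \omega_3=\omega_4$ or $\omega_1=\omega_3,\ \omega_2=\omega_4$.

Start at $t=-\infty$ in the Gibbs state at inverse temperature $\beta$, and evolve with
$$\mathcal H+e^{\eta t}\,\theta\sum_x\mu(\theta x)\,n_x,\qquad \theta=a\eta .$$
The profile $\mu$ is real, $\hat\mu\in C_c^\infty$, and the potential is periodized. Let $\theta\chi_\nu(x)$ be the change of $\langle j_{\nu,x}\rangle$ at $t=0$. Let $\chi^{\rm lin}_\nu(x)$ be the first-order Duhamel term of $\chi_\nu(x)$, with $\eta$ rounded up to $\eta_\beta\in\frac{2\pi}\beta\mathbb N$.

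**Theorem 1** (main theorem of [PSS]). *Under Assumption A there are $\bar\lambda,\gamma>0$ and real matrices $v,\Lambda$, analytic in $|\lambda|<\bar\lambda$, with the following properties. The matrix $v$ is $\mathrm{diag}(v_\omega+O(\lambda))$, and $\Lambda=O(\lambda)$ is symmetric with zero diagonal. For every $\mu$ and $a_0$ there are $C,\eta_0>0$ such that, for $|\lambda|<\bar\lambda$, $0<\eta<\eta_0$, $0<a\le a_0$, for $\beta,L$ large enough, and for all $|x|\le L/2$,*
$$|\chi_\nu(x)-\chi_\nu^{\rm lin}(x)|\le C\eta^\gamma,\tag{2}$$
$$\Big|\chi^{\rm lin}_\nu(x)+\sum_{\omega,\omega'}\int\hat\mu(q)\,e^{i\theta qx}\,\mathcal K^\nu_{\omega\omega'}(q)\,\frac{dq}{2\pi}\Big|\le C\eta^\gamma,\tag{3}$$
*where*
$$\mathcal K^\nu(q)=\frac1{2\pi}\,\frac{q\,\mathsf u^\nu}{q\mathsf u-i/a}\,\operatorname{sgn}v,\qquad \mathsf u=v\,\frac{1+\Gamma}{1-\Gamma},\qquad\Gamma=\frac1{4\pi|v|}\Lambda .$$

This is the kernel of [PSS] in a shorter form (see §2), with the same $v$ and $\Lambda$. That paper prints $\Lambda_{\omega\omega'}=\lambda+O(\lambda^2)$. The first-order coefficient depends on $\mathsf w$, as $\mathsf w=0$ shows, so we write $O(\lambda)$.

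As in [PSS], "large enough" is quantified after $\eta$, with $L\to\infty$ before $\beta\to\infty$, and no value is given for the thresholds. The terms $O(\eta^{-3}\beta^{-1})$, $O(\beta^{-1})$ and $O(L^{-1})$ displayed there are then absorbed in $O(\eta^\gamma)$. We do not prove a separate rate of convergence in $\beta,L$ at fixed $\eta$.

**Previous work.** The case $\lambda=0$ is due to Porta and Singh [PS]. The only proof for $\lambda\neq0$ that I know is [PSS]. It Wick-rotates the whole Duhamel series [GLMP], bounds every $m$-point function by tree expansions, and extracts a factorial gain from long chains of propagators. It then compares each $m$-point function with that of a reference model, which vanishes by anomalous Ward identities. Its $\bar\lambda$ tends to zero as $a\|\hat\mu\|_1\to\infty$.

The two-point function was known earlier [BFM, AMP, MP]. It is the only renormalization group result used here, and [PSS] imports it too.

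**What is new.** Write $\hat n_p=\sum_xe^{-ipx}n_x$, and likewise $\hat\jmath_{\nu,p}$. For $\underline p=(p_0,p)$ put
$$G^{\beta,L}_\nu(\underline p)=\frac1L\int_0^\beta e^{-ip_0s}\,\big\langle e^{s\mathcal H}\hat n_pe^{-s\mathcal H}\,;\,\hat\jmath_{\nu,-p}\big\rangle_{\beta,L}\,ds .$$
Let $G_\nu(\underline p)$ be its limit as $L\to\infty$ and then $\beta\to\infty$, along any allowed momenta tending to $\underline p\neq0$.

**Theorem 2.** *Take any Hamiltonian (1), with any $\lambda$. Suppose that $G_0$ exists for small $\underline p\ne0$, and that for some real $u_j\neq0$ and $\alpha\in(0,1]$*
$$G_0(\underline p)=\sum_{j=1}^{r}\kappa_j\,\frac{u_jp}{u_jp+ip_0}+O(|\underline p|^\alpha).\tag{4}$$
*Then (2) holds, with $\gamma$ depending only on $\alpha$ and $r$. The constants are uniform when the couplings, the remainder in (4), $|\kappa_j|$ and $|u_j|^{\pm1}$ are uniformly bounded. The $u_j$ need not be separated.*

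The proof has four steps.

1. A gauge twist bounds the current by the square root of the energy. This bounds the $n$-th order response by $C^n/\sqrt{n!}$ (§4).
2. By (4), the density obeys a wave equation when applied to the ground state (§5).
3. Locality and positivity of the energy extend that equation to the relevant excited states (§6).
4. Waves with different velocities commute, and densities commute at equal times. So double commutators vanish, and every nonlinear term contains one (§§7–8).

The twist is that of Bloch and of Lieb, Schultz and Mattis [LSM]. Steps 2–4 are a quantitative lattice analogue of the Reeh–Schlieder and Jost–Schroer theorems [SW, Ch. 4]; see [BKR, FC] for explicit Reeh–Schlieder constructions for free fields. The polynomial in §6 is a crude version of one used by Halász in Turán's power sum method [H].

## 2. The two-point function and the linear term

We use the following published result.

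**Input** (Mastropietro–Porta). *Under Assumption A there are $\bar\lambda,\alpha>0$ and matrices $v,\Lambda$ as in Theorem 1 such that $G_\nu$ exists for small $\underline p\neq0$ and, uniformly in $|\lambda|<\bar\lambda$,*
$$G_\nu(\underline p)=\mathsf z_0^T(1+\mathfrak B\Lambda)^{-1}\mathfrak B\,\mathsf z_\nu+\mathrm{const}_\nu+O(|\underline p|^\alpha),$$
$$\mathfrak B=\frac1{4\pi|v|}\frac{vp-ip_0}{vp+ip_0},\qquad \mathsf z_\nu=\big(1-(-1)^\nu\Gamma^T\big)v^\nu\vec1,\qquad\vec1=(1,\dots,1)^T.$$

This is [MP, Propositions 9.11 and 10.2], with $\mathsf z_\nu$ fixed there by the vertex Ward identity; see the outline in [MP, §4]. We have cancelled the wave function renormalizations and use the Fourier conventions of [PSS]. The result is formulated in [MP] for the modes along the edge of a cylinder. The chain is the case without bulk, and it is quoted in that form in [PSS].

Direct multiplication gives
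$$(1-\Gamma)(1+\mathfrak B\Lambda)^{-1}=(p\mathsf u+ip_0)^{-1}(vp+ip_0).\tag{5}$$
Conservation of particle number gives $G_\nu(p_0,0)=0$, which fixes the constant. Using (5) and $v+\mathsf u=2v(1-\Gamma)^{-1}$, we get
$$G_\nu(\underline p)=\frac1{2\pi}\,\vec1^{\,T}\frac{p\,\mathsf u^\nu}{p\mathsf u+ip_0}\,(\operatorname{sgn}v)\,\vec1+O(|\underline p|^\alpha).\tag{6}$$
Evaluating both sides in an eigenbasis of $\mathcal H$ shows that
$$\chi^{\rm lin}_\nu(x)=-\frac1{\theta L}\sum_p\hat\mu(-p/\theta)\,e^{-ipx}\,G_\nu^{\beta,L}(\eta_\beta,p).$$
Insert (6) and put $p=-\theta q$. This proves (3). By (5) at $\underline p=(-1/a,q)$, our kernel equals
$$(1-\Gamma)(1+\mathfrak B\Lambda)^{-1}\frac{v^\nu}{2\pi|v|}\,\frac{vq}{vq-i/a}\Big(\operatorname{sgn}v\,\frac{1+\Gamma}{1-\Gamma}\operatorname{sgn}v\Big)^{\nu},$$
which is the expression in [PSS].

For small $\lambda$ the matrix $Q=|v|(1+\Gamma)(1-\Gamma)^{-1}$ is symmetric and positive. Put $\mathsf u'=Q^{1/2}(\operatorname{sgn}v)Q^{1/2}$ and $\xi=Q^{-1/2}\vec1$. For $\nu=0$ the main term of (6) is $\frac1{2\pi}\xi^T\frac{p\mathsf u'}{p\mathsf u'+ip_0}\xi$. Diagonalizing the symmetric matrix $\mathsf u'$ gives (4), uniformly in $\lambda$. So it remains to prove Theorem 2.

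## 3. Reduction to a ground state

**Conventions.** Throughout, $\eta$ is small and $\ell=\log(1/\eta)$. The *spectrum* of a function is the support of its Fourier transform. Fix a real even $\rho$ with spectrum in $[-2,2]$, with $\hat\rho=1$ on $[-1,1]$, and with $|\rho^{(m)}(X)|\le C_me^{-\sqrt{|X|}}$; a Gevrey cutoff $\hat\rho$ will do. Put
$$\rho_K(X)=K\rho(KX),\qquad \zeta=1_{[-2\ell^{10},\,2\ell^{10}]}*\rho .$$
An error $O(e^{-c\ell^5})$ is *negligible*. In §§5–8 we multiply at most $C\ell^2$ operators of norm at most $\eta^{-C}$. This keeps such errors negligible, and we drop them.

We use the variables $X=\eta x$ and $T=\eta t$. Write $\langle\cdot\rangle_f$ for the state at time $0$ after driving with the potential $e^T\eta f(\eta x)$. The potential in the theorem is $f=a\mu(a\,\cdot)$.

The Lieb–Robinson bound [NSY] applies to (1) plus any bounded time-dependent potential. It says that the evolution of an even local observable over a time $t$ changes by at most $Ce^{C|t|-d}$ in norm if the Hamiltonian is restricted to the $d$-neighbourhood of its support. With Duhamel's formula it gives
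$$|\langle j_{\nu,x}\rangle_f-\langle j_{\nu,x}\rangle_{\tilde f}|\le C\sum_ye^{-c\eta|x-y|}\,|f-\tilde f|(\eta y).\tag{7}$$

Fix $\eta$ and $\theta$. Choose $\beta_i,L_i,x_i$ realizing $\limsup_\beta\limsup_L\sup_x|\chi_\nu-\chi_\nu^{\rm lin}|$, with $L_i$ so large that $G_0^{\beta_i,L_i}\to G_0$. Along a subsequence the Gibbs states converge to a translation-invariant ground state of the infinite chain [BR, §5.3]. We may assume that $x_i$ is constant, since both responses tend to zero by (7) if $|x_i|\to\infty$. By the Lieb–Robinson bound they converge to the responses of that ground state.

We work in its GNS space, with vacuum $\Omega$ and Hamiltonian $\eta H$. Thus $H\ge0$ and $H\Omega=0$. Write $O(T)=e^{iTH}Oe^{-iTH}$. For a real summable sequence $g$ put
$$\Phi(g)=\sum_xg_x(n_x-\bar n),$$
where $\bar n$ is the mean density. For a function $g$ take $g_x=g(\eta x)$. The state driven by $zf$ solves
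$$i\dot\psi=\big(H+ze^T\Phi(f)\big)\psi,\qquad \psi(-\infty)=\Omega .$$
Define the response coefficients by
$$\langle j_{\nu,0}\rangle_{zf(\cdot+X)}=\langle j_{\nu,0}\rangle_0+\eta\sum_{n\ge1}z^nc_{\nu,n}(X).$$
Let $\mathcal F_b$ be the set of real $f$ with spectrum in $[-b,b]$ and $\|f\|_1\le b$.

**Proposition 3.** *For $f\in\mathcal F_b$ we have $\sum_{n\ge2}\|c_{\nu,n}\|_\infty\le C\eta^\gamma$.*

This implies Theorem 2, with a smaller $\gamma$. Indeed $\chi_\nu-\chi^{\rm lin}_\nu=a^{-1}\sum_{n\ge2}c_{\nu,n}(\eta x)$, which settles the case $a\ge\ell^{-10}$. If $a<\ell^{-10}$, multiply $f$ by $\zeta(\cdot-\eta x)$. By (7) this changes $\chi_\nu$ and $\chi_\nu^{\rm lin}$ negligibly. The new potential is $a\ell^{10}$ times an element of a fixed class $\mathcal F_b$, so $|\chi_\nu-\chi_\nu^{\rm lin}|\le Ca\ell^{20}\eta^\gamma$.

## 4. A priori bounds from a gauge twist

Put $\delta_g=i[\Phi(g),\cdot\,]$ and $|g|^2=\eta^{-1}\sum_x|g_{x+1}-g_x|^2$. For functions, $|g|\le\|g'\|_2$. The map $\delta_g$ kills the interaction and multiplies $a_x^*a_y$ by $i(g_x-g_y)$. So for $f\in\mathcal F_b$ and $k\ge1$,
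$$\delta_gH=-\dot\Phi(g)=-\eta^{-1}\sum_x(g_{x+1}-g_x)j_x,\qquad\|\delta_g^2H\|\le C|g|^2,\qquad\|\delta_g\delta_f^kH\|\le C^k\eta^{k-1}|g|.\tag{8}$$
By Taylor's formula, $0\le e^{is\Phi(g)}He^{-is\Phi(g)}\le H+s\,\delta_gH+Cs^2|g|^2$. Taking $s=\pm\sqrt E/|g|$ gives
$$\pm\dot\Phi(g)\le C|g|\,E^{-1/2}(H+E)\qquad(E>0).\tag{9}$$

**Lemma 4.** *Let $f\in\mathcal F_b$.*

*(i) $\|c_{\nu,n}\|_\infty\le C^n/\sqrt{n!}$ for all $n$. The same bound holds for $\|c_{\nu,n}\|_2$ if $n\le\eta^{-2}$.*

*(ii) $\|\Phi(g)\psi(T)\|\le C\big(\|\Phi(g)\Omega\|+|g|+e^{-1/\eta}\|\Phi(g)\|\big)$ for $T\le0$ and real $|z|\le1$.*

*Proof.* The solution is $\psi=\sum(ze^T)^n\psi_n$, with $\psi_0=\Omega$ and $\psi_n=(in-H)^{-1}\Phi(f)\psi_{n-1}$. Change gauge:
$$\varphi=e^{ize^T\Phi(f)}\psi=\sum_n(ze^T)^n\varphi_n .$$
Since $\|\Phi(f)\|\le C/\eta$, both $\psi_n$ and $\varphi_n$ have norm at most $(C/\eta)^n/n!$. This handles the orders $n>\eta^{-2}$ in (i) and (ii). From now on $n\le\eta^{-2}$.

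With $V_k=\delta_f^kH/k!$, the equation for $\varphi$ reads
$$(in-H)\varphi_n=\sum_{k=1}^nV_k\varphi_{n-k}.\tag{10}$$
Put $\|\xi\|_{n,\pm}=\|(H+n+1)^{\pm1/2}\xi\|$. For $1\le k\le n$,
$$\|\xi\|_{n,+}\le C\|(in-H)\xi\|_{n,-},\qquad\|V_k\xi\|_{n,-}\le(C/n)^{k/2}\|\xi\|_{n-k,+}.$$
For $k=1$ the second bound is (9) with $E=n$. For $k\ge2$ it follows from (8), $\eta\le n^{-1/2}$ and $n-k+1\ge n/k$. So the numbers $b_n=\sqrt{n!}\,\|\varphi_n\|_{n,+}$ satisfy $b_n\le\sum_{k\ge1}C^kb_{n-k}$. Hence
$$\|\varphi_n\|_{n,+}\le C^n/\sqrt{n!}\,.$$
By (8) and (9), the vectors $\xi_n=\sum_{k=0}^n(\delta_gV_k)\varphi_{n-k}$ then satisfy $\|\xi_n\|_{0,-}\le|g|\,C^{n+1}/\sqrt{n!}$.

(ii) The vectors $\Phi(g)\varphi_n$ solve (10) with the additional source $-i\xi_n$. Also $\|H^{1/2}\Phi(g)\Omega\|^2=\frac12\langle\Omega,\delta_g^2H\,\Omega\rangle\le C|g|^2$. The same recursion bounds them by $(\|\Phi(g)\Omega\|+|g|)\,C^{n+1}/\sqrt{n!}$. Sum over $n$ and use $\|\Phi(g)\psi\|=\|\Phi(g)\varphi\|$.

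(i) By Duhamel's formula, $c_{\nu,n}(X)=\sum_{y\in\mathbb Z^n}W(y)\prod_if(X+\eta y_i)$ with $W$ bounded. So $c_{\nu,n}$ has spectrum in $[-nb,nb]$. By the Lieb–Robinson bound $W(y)\to0$ as $|y_1|\to\infty$, so $c_{\nu,n}(\eta x)\to0$ as $|x|\to\infty$.

The coefficient of $z^n$ in $\langle\delta_gH\rangle_{zf}$ is $\sum_m\langle\varphi_m,\xi_{n-m}\rangle$. By (8) this means
$$\Big|\sum_xd_x\,c_{1,n}(\eta x)\Big|\le\frac{C^n}{\sqrt{n!}}\Big(\eta^{-1}\sum_xd_x^2\Big)^{1/2}$$
for every finitely supported $d$ with sum zero. The constraint on the sum can be dropped, by spreading a compensating amount evenly over a long distant interval. Hence $\eta\sum_x|c_{1,n}(\eta x)|^2\le C^{2n}/n!$. Averaging over translates of $f$ bounds $\|c_{1,n}\|_2$.

The continuity equation reads
$$n\eta\,c_{0,n}(X)=c_{1,n}(X-\eta)-c_{1,n}(X).\tag{11}$$
It gives $\|c_{0,n}\|_2\le b\|c_{1,n}\|_2$. Finally $\|c_{\nu,n}\|_\infty\le\sqrt{nb}\,\|c_{\nu,n}\|_2$ by Fourier inversion. ∎

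## 5. The wave equation on the vacuum

We first merge velocities that are very close. Let $\vartheta\in(0,1/40)$ be a constant depending only on $r$, to be fixed in §7. For $|\underline p|\le\eta^{1/2}$ the remainder in (4) is at most $\epsilon^4$, with $\epsilon=\eta^{\alpha/10}$. If two velocities differ by less than $\epsilon^\vartheta$, replace one by the other. This changes the sum in (4) by $O(\epsilon^\vartheta)$, so the bound on the remainder persists with $\epsilon$ replaced by $\epsilon^{\vartheta/5}$.

After fewer than $r$ steps, $\epsilon$ is still a positive power of $\eta$, the remainder is at most $\epsilon^4$, and
$$|u_i-u_j|\ge\epsilon^\vartheta\qquad(i\ne j).$$
We again write $r$ for the number of velocities.

Define a positive measure $S$ and a function $q$ by
$$\eta^{-2}\big\langle\Omega,(n_0-\bar n)(n_x(T)-\bar n)\Omega\big\rangle=\int e^{i(ET-k\eta x)}\,S(dE,dk),\qquad q(E,k)=\prod_{m=1}^r\frac{E-u_mk}{E+im}.$$

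**Lemma 5.** *For $2\le K\le\eta^{-1/2}/2$ we have $\int_{|k|<K}|q|^2\,dS\le K^C\epsilon^2$.*

*Proof.* At finite $\beta,L$, and for $p=\eta k\ne0$, write $L^{-1}\langle\hat n_p\,\hat n_{-p}(T)\rangle=\int e^{iET}s_k(dE)$. The positive measure $\sigma_k=\frac{1-e^{-\beta\eta E}}{\eta E}s_k$ satisfies
$$G_0^{\beta,L}(\eta k_0,\eta k)=\int\frac{E}{E+ik_0}\,d\sigma_k,\qquad\int E^2d\sigma_k=\frac{\langle[\hat n_p,[\mathcal H,\hat n_{-p}]]\rangle}{\eta^2L}\le Ck^2 .$$
For $k_0=0$ the first integrand is read as $1$.

By partial fractions, $|q|^2$ is a linear combination of the functions $E/(E+im)$, $|m|\le r$, with coefficients at most $K^C$. By (4), their integrals against $\sigma_k$ and against $\sum_j\kappa_j\delta(E-u_jk)$ differ by at most $\epsilon^4+o(1)$. Since $q(u_jk,k)=0$, we get $\int|q|^2d\sigma_k\le K^C\epsilon^4+o(1)$, locally uniformly in $k\neq0$.

Now $s_k\le(\eta|E|+\beta^{-1})\sigma_k$. So Cauchy–Schwarz gives $\eta^{-1}\int|q|^2ds_k\le K^C\epsilon^2+o(1)$. On $\{k\ne0\}$ the measure $S$ is the weak limit of $\eta^{-2}L^{-1}\sum_ks_k$, which proves the bound there. On $\{k=0\}$ the continuity equation forces $E=0$, and $q(0,0)=0$. ∎

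**Smeared fields.** Let $M$ be an integer with $\ell^{10}\le M\le\eta^{-1/20}$. Exponents $C$ in $M^C$ will depend only on $r$. Put
$$D(X,T)=\Phi\big(\rho_{M^8}(\cdot-X)\big)(T),\qquad\tilde D(X,T)=\int\rho_{M^9}(T')\,D(X,T+T')\,dT',$$
$$P=\prod_{j=1}^r(\partial_T+u_j\partial_X)=\sum_{i=0}^r\pi_i\,\partial_T^i\partial_X^{r-i}.$$
Define self-adjoint fields
$$\phi_i=\partial_T^i\partial_X^{r-i}\tilde D\ \ (1\le i\le r),\qquad R=\partial_TP\tilde D,\qquad A=\partial_X^rD,\qquad B=\mathsf e\phi,$$
where $\mathsf e$ is the row vector $-(\pi_1,\dots,\pi_r)/\pi_0$. Then $A-B=\partial_X^r(D-\tilde D)+P\tilde D/\pi_0$. The field $A$ is a true density, while $B$ is a substitute to which the energy bound (9) applies. We need three facts.

- **(F1)** $\|R\Omega\|+\|(A-B)\Omega\|\le M^C\epsilon$. The Fourier multipliers defining $R$ and $A-B$ vanish for $|k|>2M^8$ and are bounded by $M^C|q|$; note that $|q|\ge c$ for such $k$ when $|E|\ge M^9$. Apply Lemma 5.
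- **(F2)** Each of $\phi_i$ and $R$ changes the energy by at most $2M^9$, and has norm at most $M^C$ on the subspace $H\le M^{10}$. This follows from (9), because each contains a time derivative. So in any product of at most $C\ell^2$ such fields applied to $\Omega$, each factor costs $M^C$.
- **(F3)** At $T=0$, all these fields are even and supported in $\{x:|\eta x-X|\le M^{-6}\}$, up to negligible errors. This follows from the decay of $\rho$ and the Lieb–Robinson bound.

**Transport.** By construction
$$\partial_T\phi+\mathsf U\,\partial_X\phi=(0,\dots,0,R)^T,$$
where $\mathsf U$ is a companion matrix with eigenvalues $u_j$. Let $\Pi_j$ be its spectral projections, and $\Pi_\pm$ their sums over $\pm u_j>0$. Then $\|\Pi_j\|\le C\epsilon^{-r\vartheta}$. Independently of the gaps, $\|\Pi_\pm\|\le C$ and $\|e^{it\mathsf U}\|\le C(1+|t|)^{r-1}$.

For a row-vector function $f$ write $\phi(f,T)=\int f(X)\phi(X,T)\,dX$, and similarly for the scalar fields. Define $f_s$ by $\hat f_s(k)=\hat f(k)e^{-iks\mathsf U}$, that is, $f_s=\sum_jf(\cdot-u_js)\Pi_j$. Differentiating in $s$ gives
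$$\phi(f_s,T+s)-\phi(f,T)=\int_0^sR\big((f_{s'})_r,\,T+s'\big)\,ds'.\tag{12}$$
If $f$ has spectrum in $[-K,K]$, then $\|f_s\|_1\le C(1+K|s|)^r\|f\|_1$. This follows by estimating the multiplier $\hat\rho(k/K)e^{-iks\mathsf U}$ and its derivative.

## 6. From the vacuum to excited states

A *letter* is an operator $\phi(f,T)$ with $\|f\|_1\le1$, with $f$ of spectrum in $[-M,M]$, and with $|T|\le M$. A *word* of length $n\le2\ell$ is a vector $\Psi=Y_n\cdots Y_1\Omega$, where the $Y_i$ are letters. We write $\lesssim$ for an inequality up to a factor $M^{C(n+1)}$.

An operator $N$ is *local at* $y=(X,T)$ if $\|N\|\le\eta^{-C}$ and $N(-T)$ is even and supported within $M^{-5}/2$ of $X$. The next lemma says that a word can also be created without touching the neighbourhood of $y$.

**Lemma 6.** *Let $\Psi$ be a word of length $n$, and let $y=(X,T)$ with $|T|\le2M-n$. There is a vector $\Psi_y$, of energy at most $2nM^9$, such that:*

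*(a) $\|N\Psi_y\|\lesssim\|N\Omega\|+\epsilon$ for every $N$ local at $y$;*

*(b) $\|\Psi-\Psi_y\|\lesssim\epsilon$;*

*(c) $\|R(y)\Psi\|\lesssim\epsilon$.*

*Proof.* With $t=1-1/M$, put
$$\wp(z)=(1-z)\sum_{0\le m<M^2}(tz)^m,\qquad w(X')=\wp\big(e^{iM^3(X'-X)}\big)^M .$$
On the unit circle $|1-tz|^2\ge t|1-z|^2$, so $|\wp|\le t^{-1/2}(1+e^{-M})$. Also $|\wp(z)|\le M|1-z|$ there, and $\wp(0)=1$. Therefore:

- $|w|\le C$ everywhere;
- $|w|\le M^{-M}$ within $M^{-5}$ of $X$;
- $1-w$ has spectrum in $[M^3,M^6]$.

For each letter $Y_i=\phi(f,T_i)$ of $\Psi$ put
$$h=f_{T-T_i},\qquad h^\circ=\bar w\,h\Pi_++w\,h\Pi_-,\qquad Y_i^\circ=\phi(h^\circ,T).$$
Let $W=Y_n^\circ\cdots Y_1^\circ$ and $\Psi_y=W\Omega$.

(a) Each $h^\circ$ is negligible near $X$. So by (F3), $N$ commutes with $W$ and $W^*$. With $m=\lceil\ell\rceil$, Hölder's inequality for the spectral measure of $W^*W$ gives
$$\|N\Psi_y\|=\|WN\Omega\|\le\|N\Omega\|^{1-1/(2m)}\,\|N(W^*W)^m\Omega\|^{1/(2m)}.$$
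The last factor is at most $CM^{Cn}$ by (F2). The first is at most $C(\|N\Omega\|+\epsilon)$, because $\epsilon\ge\eta$.

(b) and (c). Let $\Delta_k$ be the supremum of $\|R(X',T')\Psi'\|$ over words $\Psi'$ of length $k$, all $X'$, and $|T'|\le2M-k$. Write $\Psi_k=Y_k\cdots Y_1\Omega$. We estimate $(Y_i-Y_i^\circ)\Psi_{i-1}$.

By (12), replacing $Y_i$ by $\phi(h,T)$ costs $M^C\Delta_{i-1}$. It remains to bound $\phi(h-h^\circ,T)\Psi_{i-1}$. For any $Y=\phi(f,T')$ put
$$Y^\flat=\int\rho_M(s)\,\phi(f_s,T'+s)\,ds .$$
As a function of $s$, $\rho_M(s)f_s(X')$ is a superposition of exponentials $e^{-iEs}$ with $|E-u_jk|\le2M$, for some $j$ and some $k$ in the spectrum of $f\Pi_j$. So $Y^\flat$ changes the energy only by such amounts $E$. For a letter, $E\le CM$. For $h-h^\circ$, the choice of $w$ and $\bar w$ gives $E\le-cM^3$. Since $H\ge0$,
$$\phi(h-h^\circ,T)^\flat\,Y_{i-1}^\flat\cdots Y_1^\flat\,\Omega=0 .$$

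Now start from $\phi(h-h^\circ,T)\Psi_{i-1}$ and insert the $\flat$'s one at a time, from left to right. Each difference $Y-Y^\flat$ acts on some $\Psi_k$ with $k<i$. By (12) it costs $M^C\Delta_k$, since $|s|>1$ contributes negligibly. Each factor to its left costs $M^C$. So, with $Q=M^C$,
$$\|(Y_i-Y_i^\circ)\Psi_{i-1}\|\le\sum_{k<i}Q^{i-k}\Delta_k,\qquad\|\Psi-\Psi_y\|\le n\sum_{k<n}Q^{n-k}\Delta_k .$$
Apply (a) with $N=R(y)$, and use (F1) and (F2). After enlarging $Q$ once,
$$\Delta_n\le Q^{n+1}\epsilon+Q^2\sum_{k<n}Q^{n-k}\Delta_k .$$
By induction $\Delta_n\le Q^{4n+1}\epsilon$. This gives (c), and then (b). ∎

Taking $N=A-B$, we obtain from (a), (b), (F1) and (F2)
$$\|B(X',T)\Psi-A(X',T)\Psi_y\|\lesssim\epsilon\qquad\text{if }|X'-X|\le2M^{-6}.\tag{13}$$

## 7. Double commutators vanish

**Lemma 7.** *Let $M=\lceil\ell^{10}\rceil$. For $i=1,2,3$ let $B_i=B(g_i,T_i)$, where $\|g_i\|_1\le1$, $g_i$ has spectrum in $[-M,M]$, and $|T_i|\le M$. If $\vartheta$ is small enough, every word $\Psi$ of length at most $\ell$ satisfies*
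$$\|[[B_1,B_2],B_3]\Psi\|\lesssim\epsilon^{1/4}.$$

*Proof.* Split $B=\sum_jB^j$ into waves $B^j=\mathsf e\Pi_j\phi$. An omitted time argument means $T=0$.

*Step 1: short words.* We use §§5–6 with the larger parameter $M_*=\lceil2\epsilon^{-\vartheta}\rceil$, and mark its fields with a star. Write $Y\sim0$ if $\|Y\Psi\|\le M_*^C\epsilon^{1/2}$ for all words of bounded length. This relation survives multiplication by a letter on either side. Test functions $g,g'$ have bounded $L^1$ norm and spectrum in $[-M_*/2,M_*/2]$.

*Each wave is transported.* By (12) and Lemma 6(c), for $|T|\le M_*$,
$$B_*^j(g)\sim B_*^j\big(g(\cdot-u_jT),T\big).\tag{14}$$
This also holds when $g$ is a translate of $\rho_{M_*/2}$.

*Different waves commute:* $[B_*^i(g),B_*^j(g')]\sim0$ for $i\neq j$. Since $g=g*\rho_{M_*/2}$, we may take $g$ and $g'$ to be translates of $\rho_{M_*/2}$. If their centres are at least $1$ apart, use (F3). Otherwise use (14) to move both factors to time $M_*$, when the centres are at least $1$ apart.

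*The sums commute:* $[B_*(g),B_*(g')]\sim0$. By (F3) we need only consider points with $|X-X'|\le2M_*^{-6}$. For words $\Psi,\Psi'$ and $y=(X,0)$, (13) gives
$$\langle\Psi',[B_*(X),B_*(X')]\Psi\rangle=\langle\Psi'_y,[A_*(X),A_*(X')]\Psi_y\rangle+O(M_*^C\epsilon).$$
The commutator on the right is zero, because densities commute at equal times. Integrate against $g(X)g'(X')$. Then let $\Psi'$ run over the two words that make up $[B_*(g),B_*(g')]\Psi$.

These facts give $[[B_*^i,B_*^j],B_*^k]\sim0$ for all indices and test functions:

- If $i\neq j$, the inner commutator is $\sim0$.
- If $i=j\ne k$, the Jacobi identity reduces this to the first case.
- If $i=j=k$, use $[B_*^i(g),B_*^i(g')]\sim-\sum_{m\ne i}[B_*^m(g),B_*^m(g')]$ and the second case.

By (14) the three factors may also be taken at different times.

*Step 2: long words.* Return to the parameter $M$. Its fields are averages of the starred ones:
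$$B^j(X)=\int\rho_{M^9}(s)\,B^j_*\big(\rho_{M^8}(\cdot-X),s\big)\,ds .$$
So by Step 1, $N=[[B^i(X_1),B^j(X_2)],B^k(X_3)]$ satisfies $\|N\Omega\|\le M_*^C\epsilon^{1/2}$. By (F3), $N$ is negligible or local at $(X_1,0)$. By (F2), its norm on vectors of energy at most $2\ell M^9$ is at most $M_*^C$. Lemma 6(a,b) now gives $\|N\Psi\|\lesssim M_*^C\epsilon^{1/2}$. Fix $\vartheta$ so small that $M_*^C\le\epsilon^{-1/4}$.

Finally, (12) and Lemma 6(c) let us replace each $B_i$ by $\sum_jB^j(g_i(\cdot+u_jT_i))$, with an error $\lesssim\epsilon$. The double commutator then becomes an integral of operators $N$, of total weight at most $r^3$. ∎

## 8. Proof of Proposition 3

Let $M=\lceil\ell^{10}\rceil$ and $f\in\mathcal F_b$. We first show that the response is linear for very small real $z$, and then read off its Taylor coefficients.

**Writing the observable and the potential in terms of $A$.** Put $g=\rho_{M/2}$ and
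$$F(z)=\langle A(g,0)\rangle_{zf}=\sum_{n\ge1}F_nz^n,\qquad F_n=(-1)^r\eta\sum_xg^{(r)}(\eta x)\,c_{0,n}(\eta x).$$
By Lemma 4(i), $|F_n|\le M^CC^n/\sqrt{n!}$. For $n\le\ell$ we have $\hat g=1$ on the spectrum of $c_{0,n}$, so Poisson summation gives $F_n=c_{0,n}^{(r)}(0)$.

Let $h$ be $(-1)^r\zeta$ times the $r$-fold primitive of $f$ based at $0$. Then $\|h\|_1\le M^C$, and $h$ has spectrum in $[-b-2,b+2]$. The potential $f^\sharp=(-1)^rh^{(r)}$ satisfies $\Phi(f^\sharp)=A(h,0)$, and it differs negligibly from $f$ on $[-M,M]$. By (7) we may compute $F(z)$ with $f^\sharp$ in place of $f$.

Take real $|z|\le z_0=M^{-C_1}$, with $C_1$ large. Then $zf^\sharp\in\mathcal F_{b+2}$. From now on $\psi$ is the state driven by $zf^\sharp$ in the interaction picture:
$$i\dot\psi=ze^TA(h,T)\psi .$$
Up to a negligible error, $\psi(-M)=\Omega$.

**Replacing $A$ by $B$.** By (F1) and (F2), $\|A\Omega\|\le M^C$. So Lemma 4(ii) gives $\|A(y)\psi(T)\|\le M^C$ for $y=(X,T)$. For any word $\Psi$ and $-M\le T\le0$, Lemma 6(b) and (13) yield
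$$\big|\langle\psi(T),(A(y)-B(y))\Psi\rangle\big|\le\|A(y)\psi(T)\|\,\|\Psi-\Psi_y\|+\|A(y)\Psi_y-B(y)\Psi\|\lesssim\epsilon.\tag{15}$$

Let $\tilde\psi(T)$ be the Dyson series for the generator $ze^TB(h,T)$, started from $\Omega$ at $T=-M$ and truncated at order $\lfloor\ell\rfloor$. Its $n$-th term is an integral of words of length $n$, of total weight at most $(z_0M^C)^n$. For $C_1$ large, this weight beats every factor $M^{Cn}$ hidden in $\lesssim$, with $M^{-n}$ to spare. In particular all truncation errors are $O(M^{C-\ell})$, which is less than $\epsilon$.

By (15), the $T$-derivative of $\langle\psi,\tilde\psi\rangle$ is $O(M^C\epsilon)$. So is that of $\|\tilde\psi\|^2$, since $B(h,T)$ is self-adjoint. Hence $\|\psi(0)-\tilde\psi(0)\|\le M^C\epsilon^{1/2}$.

At $T=0$, with $A=A(g,0)$ and $B=B(g,0)$, it follows from this and (15) that
$$F(z)-\langle\tilde\psi,B\tilde\psi\rangle=\langle A\psi,\psi-\tilde\psi\rangle+\langle\psi,(A-B)\tilde\psi\rangle+\langle\psi-\tilde\psi,B\tilde\psi\rangle=O(M^C\epsilon^{1/2}).$$

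**Linearity.** For $n\le\ell$, the term of order $n$ in $\langle\tilde\psi,B\tilde\psi\rangle$ is a time integral of
$$\big\langle\Omega,[\cdots[[B(g,0),B(h,T_1)],B(h,T_2)],\dots,B(h,T_n)]\,\Omega\big\rangle .$$
For $n\ge2$, expand all but the two innermost commutators. This gives $2^{n-2}$ matrix elements of a double commutator between words. By Lemma 7, $F$ is within $M^C\epsilon^{1/4}$ of an affine function on $[-z_0,z_0]$.

**Taylor coefficients.** The same is then true of the polynomial $\sum_{n\le\ell}F_nz^n$. Markov's inequality says that differentiating a polynomial of degree at most $\ell$ multiplies its maximum on $[-z_0,z_0]$ by at most $\ell^2/z_0$. So $|F_n|\le\ell^{Cn}\epsilon^{1/4}$ for $2\le n\le\ell$. This holds for every translate of $f$, so
$$\|c^{(r)}_{0,n}\|_\infty\le\ell^{Cn}\epsilon^{1/4}.$$

Now use the $L^2$ bound of Lemma 4(i) in the Gagliardo–Nirenberg inequality
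$$\|c\|_\infty^{2m+1}\le C\|c\|_2^{2m}\|c^{(m)}\|_\infty .$$
With $m=r$ it bounds $c_{0,n}$. By (11) and Bernstein's inequality, $\|c_{1,n}'\|_\infty\le n\|c_{0,n}\|_\infty+\eta(nb)^2\|c_{1,n}\|_\infty$, so with $m=1$ it bounds $c_{1,n}$. Thus there are $c_2,C_2>0$, depending only on $\alpha$ and $r$, such that
$$\|c_{\nu,n}\|_\infty\le\ell^{C_2n}\eta^{c_2}\qquad(2\le n\le\ell).$$

Put $n_0=c_2\ell/(2C_2\log\ell)$. The orders $2\le n\le n_0$ contribute at most $\ell\eta^{c_2/2}$. By Lemma 4(i), the remaining orders contribute at most
$$\sum_{n>n_0}\frac{C^n}{\sqrt{n!}}\le\eta^{c_2/(5C_2)}.$$
This proves Proposition 3, and with it Theorems 2 and 1. ∎
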